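\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Stability of Picard Bundles of Irregular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
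Let $X$ be a smooth complex projective variety and let $L$ be an ample line bundle on $X$. Let $E_m$ denote the Picard bundle of $L^m$ on ${\rm Pic}^0(X)$. Assume that the Albanese map is birational onto its image, and that it is unramified if $\dim X\geqslant 3$. We show that $E_m$ is slope stable for $m\gg0$, with a uniform margin, exactly when the numerical condition governing Donaldson's $J$-equation holds. For arbitrary $X$ we prove the corresponding criterion for asymptotic semistability.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective variety over $\C$ of dimension $n\geqslant1$. Let $a:X\longrightarrow A$ be a morphism to an abelian variety of dimension $g$, and let $\mc P$ be the normalized Poincar\'e bundle on $A\times\hat A$. Fix an ample line bundle $L$ and an arbitrary line bundle $B$ on $X$. For $m\gg0$ the sheaf
\begin{equation}\label{def E}
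E_m:=p_{2*}\big(p_1^*(L^m\otimes B)\otimes(a\times{\rm Id})^*\mc P\big)
\end{equation}
is a vector bundle on $\hat A$, whose rank we denote by $N$. When $a$ is the Albanese map, $E_m$ is the Picard bundle on ${\rm Pic}^0(X)$. Slopes are taken with respect to an ample class $\Theta$ on $\hat A$.

When $X$ is a curve and $\Theta$ is the theta divisor, Kempf \cite{Ke} proved that the Picard bundle of degree $2g-1$ is stable. In \cite{EL}, Ein and Lazarsfeld prove this in all larger degrees. See \cite{HP} for Picard bundles of vector bundles on curves, and \cite{DS} for a recent application. When $X$ is an abelian variety, $E_m$ is one of the simple semi-homogeneous bundles of \cite{Mu}. In \cite{Yo}, the author studies the stability of Fourier--Mukai transforms of sheaves of large degree on abelian and K3 surfaces. In \cite{Fi}, the Harder--Narasimhan slopes of direct images of high powers of a line bundle are studied on the scale $m$. The slope of $E_m$ is only of order $1/m$.

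The question whether Picard bundles of higher dimensional varieties are stable for $m\gg0$ goes back, as far as we know, to \cite{EL}. The answer turns out to depend on $L$ and $\Theta$. Let $\Theta^\vee$ be the ample $\mb Q$-class on $A$ whose Hermitian form is inverse to that of $\Theta$, and put $D:=a^*\Theta^\vee$. For an irreducible subvariety $Z\subset X$ of dimension $d\geqslant 1$ define
\begin{equation}\label{def c}
c(Z):=d\,\frac{D\cdot L^{d-1}\cdot Z}{L^d\cdot Z}\,,\qquad c:=c(X)\,.
\end{equation}

\begin{theorem}[Theorem \ref{main}]
Assume that $a$ is birational onto its image. If $n\geqslant3$, assume also that $a$ is unramified. The following are equivalent.
\begin{enumerate}
\item $c(Z)<c(X)$ for every irreducible subvariety $Z$ with $0<\dim Z<n$.
\item There is $\delta>0$ such that, for $m\gg0$, every subsheaf $\mc S\subset E_m$ of rank $0<s<N$ satisfies
$$\deg\mc S\leqslant s\,\mu(E_m)-\frac{\delta}{m}\min\{s,N-s\}\,.$$
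\end{enumerate}
In particular, if {\rm(1)} holds then $E_m$ is stable for $m\gg0$.
\end{theorem}

The theorem applies to every smooth subvariety of an abelian variety, with every $L$ and every $\Theta$. In \cite{LS}, Lejmi and Sz\'ekelyhidi proposed condition (1) as the criterion for solving the $J$-equation of Donaldson \cite{Do}. Their conjecture is proved in \cite{Ch}, \cite{DP}, \cite{So}. Thus, for unramified $a$, the $J$-equation is solvable if and only if the Picard bundles are stable in the uniform sense of (2). A different algebraic counterpart of this equation, in terms of geometric invariant theory, is given in \cite{DK}.

With no hypothesis on $a$ we have the following result.

\begin{theorem}[Theorem \ref{semistable}]
We have $m\big(\mu(E_m)-\mu_{\min}(E_m)\big)\to0$ if and only if $c(Z)\leqslant c(X)$ for every irreducible subvariety $Z$ of positive dimension.
\end{theorem}

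For surfaces, condition (1) is also equivalent to ordinary stability of $E_m$ for every $B$ and $m\gg0$ (Theorem \ref{surfaces}). It can fail for all polarizations at once.

\begin{theorem}[Theorem \ref{example}]
Every abelian threefold contains a smooth ample surface $X$ with an ample line bundle $L$ such that, for $m\gg0$, the Picard bundle of $L^m$ is not semistable for any polarization of ${\rm Pic}^0(X)$.
\end{theorem}

Our bounds on $m$ are not effective, and we do not decide stability when $n\geqslant3$ and $a$ is ramified.

Here is an outline of the proofs. Restriction to $Z$ gives a quotient of $E_m$ of slope about $-c(Z)/m$, and this shows that the numerical conditions are necessary. For the converse we use the $L^2$ metric on $E_m$. A solution of the $J$-equation makes this metric Hermite--Einstein to leading order. To obtain stability we must show that the second fundamental form of a quotient is large enough to absorb the error. We attach to the quotient a density function on $X$. If the second fundamental form is small, this function is nearly constant (Lemma \ref{nearly constant}), and it also takes values near $0$ or $1$ (Lemma \ref{zero one}). These two facts give the required lower bound, unless the kernel has small rank. Subsheaves of small rank are treated separately in Proposition \ref{small rank}.

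\section{Preliminaries}

Write $A=\C^g/\Gamma$, with linear coordinates $z_j$. For $t\in\C^g$ consider the unitary character
$$e_t(z):=\exp\sum_j(t_j\bar z_j-\bar t_jz_j)\,,$$
and let $\Lambda$ be the lattice of those $t$ for which $e_t$ is trivial on $\Gamma$. Let $\mc P_t$ be the trivial Hermitian line bundle on $A$ with the holomorphic structure
$$\db_t:=\db+\sum_jt_j\,d\bar z_j=e_t^{-1}\circ\db\circ e_t\,.$$
This bundle is flat. For $\lambda\in\Lambda$, multiplication by $e_\lambda^{-1}$ is a unitary isomorphism $\mc P_t\longrightarrow\mc P_{t+\lambda}$. In this way $\hat A=\C^g/\Lambda$, and the $\mc P_t$ form the Poincar\'e bundle. Its holomorphic sections are those killed by $\db_t$ and by all the $\partial/\partial\bar t_j$. We have
\begin{equation}\label{c1 P}
c_1(\mc P)=\frac{i}{2\pi}\sum_j(dt_j\wedge d\bar z_j-d\bar t_j\wedge dz_j)\,.
\end{equation}

We choose the coordinates so that $i\sum dt_j\wedge d\bar t_j$ represents $2\pi\Theta$. Then $i\sum dz_j\wedge d\bar z_j$ represents $2\pi\Theta^\vee$. Put
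$$\chi:=a^*\Big(i\sum_jdz_j\wedge d\bar z_j\Big)\,,\qquad\alpha_j:=a^*d\bar z_j\,.$$
For a K\"ahler form $\omega$ on $X$ we have
$$\tr_\omega\chi:=n\,\chi\wedge\omega^{n-1}/\omega^n=\sum_j|\alpha_j|_\omega^2\,.$$
We write $\partial_j:=\partial/\partial t_j$, and $\av$ for the average over $t\in\hat A$. Degrees on $\hat A$ are normalized by
$$\deg\mc S:=g\,c_1(\mc S)\cdot\Theta^{g-1}/\Theta^g\,.$$
So a line bundle with curvature $\sum R_{j\bar k}\,dt_j\wedge d\bar t_k$ has degree $\av\sum_jR_{j\bar j}$.

Let $b\in A$. We say that a function $F$ on $\C^g$ has \emph{type} $b$ if $F(t+\lambda)=e_\lambda(b)F(t)$ for all $\lambda\in\Lambda$. If such an $F$ is locally in the Sobolev space $W^{1,2}$, it has a Fourier expansion $F=\sum F_\zeta\,e_t(\zeta)$ over the lifts $\zeta\in\C^g$ of $b$, and
\begin{equation}\label{parseval}
\av|F|^2=\sum_\zeta|F_\zeta|^2\,,\qquad\sum_j\av|\partial_jF|^2=\sum_\zeta|\zeta|^2|F_\zeta|^2\,.
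\end{equation}
Distances on $A$ are measured using the norm $|\zeta|$.

For a family $T=(T_t)$ of finite rank operators on a Hilbert space, which is $\Lambda$-periodic up to unitary conjugation, put
$$\Tr T:=\av\tr T_t\,,\qquad\|T\|_2^2:=\Tr T^*T\,.$$
The next lemma is the usual Chern--Weil formula.

\begin{lemma}\label{chern weil}
Let $\mc H$ be a Hilbert space with a unitary action of $\Lambda$. Let $F$ be a vector bundle on $\hat A$ given by an invariant holomorphic subbundle of $\C^g\times\mc H$ of finite rank. Let $\mc S\subset F$ be a saturated subsheaf. Where $\mc S$ is a subbundle, let $P_t$ be the orthogonal projection of $\mc H$ onto its fiber. Then
$$\partial_jP=(1-P)(\partial_jP)P\,,\qquad\deg\mc S=-\sum_j\|\partial_jP\|_2^2\,,$$
and $P$ is locally of class $W^{1,2}$ on $\C^g$.
\end{lemma}

\begin{proof}
The sheaf $\mc S$ is a subbundle outside an analytic set $\Sigma$ of codimension at least $2$. Differentiating $P\psi=\psi$ for a holomorphic section $\psi$ gives $(\partial P/\partial\bar t_j)P=0$. Taking adjoints and using $P^2=P$ we get the first identity.

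A local generator $\nu$ of $\det\mc S$ is a holomorphic map to an exterior power of $\mc H$, and it vanishes only on $\Sigma$. So $i\partial\db\log|\nu|^2$ is a closed positive current in the class $-2\pi c_1(\mc S)$. Such a current has no mass on $\Sigma$. Outside $\Sigma$ one computes
$$\frac{\partial^2}{\partial t_j\partial\bar t_j}\log|\nu|^2=\tr\big((\partial_jP)^*\partial_jP\big)\,.$$
This gives the degree formula. Finally, $P$ is bounded, and it has square integrable derivatives outside a set of real codimension at least $4$. Hence it lies in $W^{1,2}$.
\end{proof}

We shall use the following numerical criterion. It is proved in \cite{Ch} under a uniform version of the inequalities, and in \cite{DP} and \cite{So} as stated here.

\begin{theorem}\label{J equation}
Let $\chi'$ be a K\"ahler form on $X$. Define $c'(Z)$ as in \eqref{def c}, with $[\chi']/2\pi$ in place of $D$. There is a K\"ahler form $\omega\in2\pi c_1(L)$ solving the $J$-equation
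$$\tr_\omega\chi'=c'(X)$$
if and only if $c'(Z)<c'(X)$ for all irreducible subvarieties $Z$ with $0<\dim Z<n$.
\end{theorem}

We also need a lemma from real analysis. Its proof uses the Lipschitz truncation method of \cite{AF}.

\begin{lemma}\label{real lemma}
Let $\mb B\subset\R^k$ be a ball, let $\tau>0$, and let $\rho:\mb B\longrightarrow[0,2]$ be measurable. Assume that
$$\Big|\int_{\mb B}\rho\,\nabla f\Big|\leqslant\tau\Lip(f)$$
for every real Lipschitz function $f$ on $\R^k$ which vanishes outside $\mb B$. Let $\rho_{\mb B}$ be the mean of $\rho$. Then $\int_{\mb B}|\rho-\rho_{\mb B}|^2\leqslant C\tau$, where $C$ depends only on $\mb B$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\mb B)$ be real and let $h$ be the Hardy--Littlewood maximal function of $|\nabla f|$. The mean of $|f-f(x)|$ over the ball of radius $R$ about $x$ is at most $CR\,h(x)$. It follows that
$$|f(x)-f(y)|\leqslant C|x-y|\big(h(x)+h(y)\big)\,,\qquad|f(x)|\leqslant C\dist(x,\R^k\setminus\mb B)\,h(x)\,.$$
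Thus, for $T>0$, the function $f$ is $CT$-Lipschitz on $\{h\leqslant T\}\cup(\R^k\setminus\mb B)$. Extend it from this set to a $CT$-Lipschitz function $f_T$ on $\R^k$. The gradients of $f$ and $f_T$ agree almost everywhere on this set. By the $L^2$ maximal inequality,
$$\int|\nabla(f-f_T)|\leqslant\int_{h>T}(h+CT)\leqslant\frac CT\int|\nabla f|^2\,.$$
Hence $|\int\rho\,\nabla f|\leqslant C\big(\tau T+T^{-1}\|\nabla f\|_{L^2}^2\big)$. Optimizing in $T$ gives
$$\|\nabla\rho\|_{H^{-1}(\mb B)}\leqslant C\sqrt\tau\,.$$
Now apply the inequality $\|\rho-\rho_{\mb B}\|_{L^2(\mb B)}\leqslant C\|\nabla\rho\|_{H^{-1}(\mb B)}$ of Ne\v cas \cite{Ne}.
\end{proof}

\section{Quotients coming from subvarieties}

For an irreducible subvariety $Z\subset X$ of dimension $d\geqslant1$, let $E_m(Z)$ be the sheaf obtained by replacing $X$ with $Z$ in \eqref{def E}.

\begin{lemma}\label{RR}
For $m\gg0$ the sheaf $E_m(Z)$ is a locally free quotient of $E_m$, and
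\begin{equation}\label{degree RR}
\deg E_m(Z)=-\int_XD\cdot{\rm ch}(L^m\otimes B\otimes\mc O_Z)\,{\rm td}(X)\,.
\end{equation}
In particular, $\mu(E_m(Z))=-c(Z)/m+O(m^{-2})$.
\end{lemma}

\begin{proof}
The first assertion follows from relative Serre vanishing and base change. By \eqref{c1 P}, the part of ${\rm ch}(\mc P)$ of degree $2$ along $\hat A$ is $c_1(\mc P)^2/2$. Its component of type $(1,1)$ along $\hat A$ is
$$-\sum_{j,k}\Big(\frac{i}{2\pi}dt_j\wedge d\bar t_k\Big)\wedge\Big(\frac i{2\pi}dz_k\wedge d\bar z_j\Big)\,.$$
So \eqref{degree RR} follows from Grothendieck--Riemann--Roch. The leading terms of the degree and of the rank are
$$-\frac{m^{d-1}}{(d-1)!}\,D\cdot L^{d-1}\cdot Z\qquad\text{and}\qquad\frac{m^d}{d!}\,L^d\cdot Z\,.$$
Their ratio is $-c(Z)/m$.
\end{proof}

\section{Degrees of torsion free quotients}\label{section degrees}

Fix a K\"ahler form $\omega\in2\pi c_1(L)$ and put
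$$u:=\tr_\omega\chi\,,\qquad dV:=\omega^n/n!\,.$$
Choose a metric on $L$ with curvature form $\omega$, and any metric on $B$. From now on, the constants implicit in $O(\cdot)$ and the meaning of $m\gg0$ may depend on these choices. They never depend on $t$ or on a subsheaf of $E_m$.

Let $\mc H:=L^2(X,L^m\otimes B)$. The fiber of $E_m$ at $t$ is the kernel $H_t\subset\mc H$ of $\db_t=\db+\sum t_j\alpha_j$, and $H_{t+\lambda}=(e_\lambda\circ a)^{-1}H_t$. So Lemma \ref{chern weil} applies to $E_m$. Let $\Pi_t$ be the orthogonal projection onto $H_t$, and put
$$\beta_j:=\partial_j\Pi=(1-\Pi)(\partial_j\Pi)\Pi\,.$$
The first part of the next lemma is a special case of the curvature formula for direct images, see \cite{Be}. We need the second part for functions which are only Lipschitz, so we include a proof.

\begin{lemma}\label{toeplitz}
Let $\psi\in H_t$ and let $f$ be a Lipschitz function on $X$. Then
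\begin{enumerate}
\item $\displaystyle m\sum_j\|\beta_j\psi\|^2=\int_Xu\,|\psi|^2dV+O(m^{-1/2})\|\psi\|^2$,
\item $\displaystyle m\,\langle f\psi,\beta_j\psi\rangle=-\int_X\langle\db f,\alpha_j\rangle|\psi|^2dV+O(m^{-1/2})\|df\|_\infty\|\psi\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Box$ be the Laplacian of $\db_t$ on $(0,1)$-forms. Since $\mc P_t$ is flat, the Bochner--Kodaira formula \cite[\S1.4]{MM} reads
$$\langle\Box v,v\rangle=\|\nabla^{0,1}v\|^2+m\|v\|^2+O(1)\|v\|^2\,.$$
Choose a constant $C_0$ such that $T:=\Box-m'\geqslant0$, where $m':=m-C_0$. Take $v:=\alpha_j\psi$. As $\psi$ is holomorphic, $\nabla^{0,1}v=(\nabla^{0,1}\alpha_j)\psi$, and so $\langle Tv,v\rangle=O(1)\|\psi\|^2$. Using $x^2/(x+m')^2\leqslant x/m'$ for $x\geqslant 0$, we get
$$\|m'\,\Box^{-1}v-v\|^2=\|T(T+m')^{-1}v\|^2\leqslant\langle Tv,v\rangle/m'\,.$$
Therefore
\begin{equation}\label{green}
\|m\,\Box^{-1}v-v\|=O(m^{-1/2})\|\psi\|\,.
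\end{equation}

Differentiating $\db_t\Pi_t=0$ gives $\db_t(\beta_j\psi)=-v$. Since $\beta_j\psi$ is orthogonal to $H_t$, it equals $-\db_t^*\Box^{-1}v$. Hence
$$\|\beta_j\psi\|^2=\langle v,\Box^{-1}v\rangle\,,\qquad\langle f\psi,\beta_j\psi\rangle=-\langle(\db f)\psi,\Box^{-1}v\rangle\,.$$
Both assertions now follow from \eqref{green}.
\end{proof}

Let $\mc S\subset E_m$ be a saturated subsheaf of rank $s$. Let $\mc Q:=E_m/\mc S$ and $r:=N-s$. Let $P$ be the projection onto $\mc S$, as in Lemma \ref{chern weil}, and define
$$Q:=\Pi-P\,,\qquad\phi_j:=Q(\partial_jP)P\,,\qquad\kappa:=m\sum_j\|\phi_j\|_2^2\,.$$
The $\phi_j$ are the components of the second fundamental form. Differentiating $\Pi P=P$ gives
\begin{equation}\label{derivatives}
\partial_jP=\beta_jP+\phi_j\,,\qquad\partial_jQ=\beta_jQ-\phi_j\,.
\end{equation}

Let $Q_t(x,y)$ be the integral kernel of $Q_t$, and define the \emph{density}
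$$\rho_Q(x):=\av Q_t(x,x)\,.$$
Define $\rho_P$ and $\rho_\Pi$ in the same way. These functions are nonnegative, $\rho_P+\rho_Q=\rho_\Pi$, and $\int\rho_Q\,dV=r$. By \cite{Ti} (see also \cite[\S4.1]{MM}) we have, uniformly on $X$,
\begin{equation}\label{tian}
\rho_\Pi=(m/2\pi)^n(1+o(1))\,.
\end{equation}
Indeed, the usual proof applies to $\Pi_t(x,x)$ uniformly in $t$. The upper bound is local, and $\mc P_t$ is locally trivial as a Hermitian holomorphic bundle. The lower bound comes from correcting a local peak section, and this uses only the estimate $\Box\geqslant m-C_0$.

\begin{lemma}\label{degree formula}
With the above notation,
\begin{align}
m\deg\mc Q&=\kappa-\int_Xu\,\rho_Q\,dV+O(m^{-1/2}r)\,,\label{deg Q}\\
m\sum_j\|\partial_jQ\|_2^2&=\kappa+\int_Xu\,\rho_Q\,dV+O(m^{-1/2}r)\,.\label{energy Q}
\end{align}
\end{lemma}

\begin{proof}
In each formula of \eqref{derivatives} the two terms have orthogonal images. Applying Lemma \ref{chern weil} to $\mc S$ and to $E_m$, we find
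$$\deg\mc Q=\sum_j\big(\|\phi_j\|_2^2-\|\beta_jQ\|_2^2\big)\,,\qquad\|\partial_jQ\|_2^2=\|\phi_j\|_2^2+\|\beta_jQ\|_2^2\,.$$
Now sum Lemma \ref{toeplitz}(1) over an orthonormal basis of the image of $Q_t$, and average over $t$.
\end{proof}

\begin{theorem}\label{semistable}
Let $a$ be arbitrary. Then $m\big(\mu(E_m)-\mu_{\min}(E_m)\big)\to0$ if and only if $c(Z)\leqslant c$ for every irreducible subvariety $Z$ of positive dimension.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{RR}. Assume that it holds. Let $\omega_0\in2\pi c_1(L)$ be a K\"ahler form and let $\epsilon>0$. For the K\"ahler form $\chi':=\chi+\epsilon\omega_0$ we have $c'(Z)=c(Z)+\epsilon\dim Z$. By Theorem \ref{J equation} there is $\omega$ with
$$\tr_\omega\chi\leqslant\tr_\omega\chi'=c+n\epsilon\,.$$
Using this $\omega$ in \eqref{deg Q} gives $m\,\mu_{\min}(E_m)\geqslant-c-n\epsilon+O(m^{-1/2})$. As $m\,\mu(E_m)\to-c$ and $\epsilon$ is arbitrary, the theorem follows.
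\end{proof}

\section{Subsheaves of small rank}

The degree in Lemma \ref{chern weil} does not depend on the Hilbert space used to compute it. In this section we replace $\mc H$ by a space of functions on a finite set, with weights chosen as in \cite{Ba}. Reading $\sum\|\partial_jP\|_2^2$ as a second moment through \eqref{parseval} is familiar from the theory of Wannier functions, see \cite{MV}.

\begin{proposition}\label{small rank}
Assume $\dim a(X)=n$. There is $c_0>0$, depending only on $a$ and $\Theta$, such that every saturated subsheaf $\mc S\subset E_m$ of rank $s\geqslant1$ satisfies
$$\deg\mc S\leqslant-c_0\,s^{1-1/n}\,.$$
\end{proposition}

\begin{proof}
The map $a$ embeds some small ball of $X$. So we can find points $x_1,\ldots,x_{2s}$ whose images in $A$ have mutual distances greater than
$$R:=c_1s^{-1/2n}\,,$$
where $c_1>0$ is independent of $s$. We take $c_1$ smaller than the length of every nonzero vector of $\Gamma$. After moving the points slightly, evaluation at any $s$ of them is injective on the general fiber of $\mc S$.

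Evaluation embeds $\mc S$ in $F:=\bigoplus_i\mc P|_{a(x_i)\times\hat A}$. Let $\mc S'$ be the saturation of the image. Then $\deg\mc S\leqslant\deg\mc S'$, and none of the Pl\"ucker coordinates $\pi_I$ of $\mc S'$ vanishes identically.

For $w\in\R^{2s}$ give $F$ the flat metric $\sum e^{w_i}|v_i|^2$. Let $P^w$ be the matrix of the projection onto $\mc S'$ in the corresponding orthonormal frame. Put $w_I:=\sum_{i\in I}w_i$ and
$$\Phi(w):=\av\log\frac{\sum_Ie^{w_I}|\pi_I|^2}{\sum_I|\pi_I|^2}-\frac12\sum_iw_i\,.$$
By the Cauchy--Binet formula, $\partial\Phi/\partial w_i=\av P^w_{ii}-1/2$. Each $\log|\pi_I|$ is locally integrable, so there is a constant $C$ with
$$\Phi(w)\geqslant\max_Iw_I-\frac12\sum_iw_i-C\geqslant\frac12\big(\max_iw_i-\min_iw_i\big)-C\,.$$
Also, $\Phi$ is unchanged when the same number is added to all the $w_i$. Hence $\Phi$ attains its minimum. At a minimum we have $\av P^w_{ii}=1/2$ for all $i$.

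The entry $P^w_{ik}$ has type $a(x_k)-a(x_i)$. Apart from the constant terms of the diagonal entries, all its Fourier coefficients have frequency $|\zeta|\geqslant R$. The squares of the absolute values of all the coefficients add up to $\|P^w\|_2^2=s$, and the constant terms contribute $s/2$. By Lemma \ref{chern weil} and \eqref{parseval},
$$-\deg\mc S'\geqslant R^2s/2=c_1^2\,s^{1-1/n}/2\,.\qedhere$$
\end{proof}

\section{The density of a quotient on the good locus}

In this section and the next, $a$ is birational onto its image. Define the \emph{good locus}
$$U:=\{x\in X\,\vert\,a^{-1}(a(x))=\{x\}\text{ and $da_x$ is injective}\}\,.$$
It is a nonempty Zariski open set, so it is connected, and $\chi$ is positive on it. Fix a K\"ahler form $\omega_0$ to measure distances on $X$. For each compact $K\subset U$ there is a constant $C_K$ with
\begin{equation}\label{distance}
\dist(x,y)\leqslant C_K\dist(a(x),a(y))\qquad\text{for all }x\in K,\ y\in X\,.
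\end{equation}
Near the diagonal this holds because $da$ is injective along $K$, and elsewhere it holds by compactness. We keep the notation of \S\ref{section degrees}.

\begin{lemma}\label{zero one}
Let $K\subset U$ be compact, and let $\lambda_0>0$ be such that $\chi\geqslant\lambda_0\omega$ on $K$. Then for $m\gg0$,
$$\int_K\frac{\rho_P\,\rho_Q}{\rho_\Pi}\,dV\leqslant\frac{2\kappa}{\lambda_0}\,.$$
\end{lemma}

\begin{proof}
Let $x\in K$ and identify the fiber of $L^m\otimes B$ at $x$ unitarily with $\C$. Let $k_{t,x}\in H_t$ be the vector with $\langle\psi,k_{t,x}\rangle=\psi(x)$ for all $\psi\in H_t$. Applying $\partial/\partial\bar t_j$ to this identity, with $\psi$ holomorphic in $t$, gives $\Pi\,\partial_jk_{t,x}=0$. Put
$$\psi_t:=P_tk_{t,x}-\frac{\rho_P(x)}{\rho_\Pi(x)}\,k_{t,x}\in H_t\,.$$
From the definitions and \eqref{derivatives} we get
\begin{equation}\label{psi}
\av\psi_t(x)=0\,,\qquad\av\|\psi_t\|^2=\frac{\rho_P\rho_Q}{\rho_\Pi}(x)\,,\qquad\partial_j\psi_t=\phi_jk_{t,x}+\beta_j\psi_t\,.
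\end{equation}

Let $\tilde X$ be the covering of $X$ consisting of pairs $(y,\zeta)$, where $\zeta\in\C^g$ lifts $a(y)-a(x)$. The function $t\mapsto\psi_t(y)$ has type $a(x)-a(y)$. Its Fourier coefficients
$$\Psi(y,\zeta):=\av\big(e_t(\zeta)\psi_t(y)\big)$$
form a section of $L^m\otimes B$ on $\tilde X$. This section is holomorphic because $\db_t\psi_t=0$, and it vanishes at $(x,0)$. By \eqref{parseval} we have $\|\Psi\|^2=\av\|\psi_t\|^2$. The two terms of $\partial_j\psi_t$ in \eqref{psi} are orthogonal. So \eqref{parseval} and Lemma \ref{toeplitz}(1) give
\begin{equation}\label{oscillator}
m\sum_j\av\|\phi_jk_{t,x}\|^2=\int_{\tilde X}\big(m|\zeta|^2-u\big)|\Psi|^2dV+O(m^{-1/2})\|\Psi\|^2\,.
\end{equation}

We claim the following. For any sequence $m\to\infty$, any points $x_m\in K$, and any holomorphic sections $\Psi_m$ of norm $1$ on the corresponding coverings which vanish at $(x_m,0)$,
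\begin{equation}\label{claim}
\liminf\int\big(m|\zeta|^2-u\big)|\Psi_m|^2dV\geqslant\lambda_0\,.
\end{equation}
Passing to a subsequence, we may assume that $m\int|\zeta|^2|\Psi_m|^2dV$ is bounded and that $x_m\to x_\infty$. The mass of $\Psi_m$ outside $\{|\zeta|\leqslant R/\sqrt m\}$ is then $O(R^{-2})$. By \eqref{distance}, for large $m$ this set lies in the ball of radius $C_KR/\sqrt m$ about $(x_m,0)$. In particular, $\int u|\Psi_m|^2dV\to u(x_\infty)$.

Choose a convergent sequence of holomorphic coordinate systems $w$, centered at $x_m$, in which $\omega(x_m)$ is standard and $\chi(x_m)$ is diagonal. Let $\lambda_i\geqslant\lambda_0$ be the limits of the diagonal entries, so that $u(x_\infty)=\sum\lambda_i$. Choose holomorphic frames of $L$ and $B$ with squared norms $\exp(-|w|^2+O(|w|^3))$ and $1+O(|w|)$, respectively. Rescale $w$ by $\sqrt m$. By Montel's theorem, a subsequence of the renormalized $\Psi_m$ converges locally uniformly to an entire function $G$ with $G(0)=0$. No mass escapes, so $G$ has norm $1$ for the Gaussian measure $d\gamma=e^{-|w|^2}d{\rm Leb}$. By Fatou's lemma, the left side of \eqref{claim} is at least
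$$\int_{\C^n}\sum_i\lambda_i\big(|w_i|^2-1\big)|G|^2d\gamma=\sum_\nu|G_\nu|^2\sum_i\lambda_i\nu_i\,,$$
where the $G_\nu$ are the coefficients of $G$ in the orthonormal basis $w^\nu/\|w^\nu\|$. As $G_0=0$, this is at least $\lambda_0$. The claim follows.

By \eqref{psi}, \eqref{oscillator} and \eqref{claim}, for $m\gg0$ and all $x\in K$ we have
$$\frac{\lambda_0}{2}\,\frac{\rho_P\rho_Q}{\rho_\Pi}(x)\leqslant m\sum_j\av\|\phi_jk_{t,x}\|^2\,.$$
The integral of the right side over $X$ is $\kappa$.
\end{proof}

For a function $f:X\longrightarrow\C$, let $\ell(f)\in[0,\infty]$ be the least constant such that
$$|f(x)-f(y)|\leqslant\ell(f)\dist(a(x),a(y))\qquad\text{for all }x,y\in X\,.$$
The next lemma is a trace argument in the spirit of \cite{BS}.

\begin{lemma}\label{nearly constant}
Let $u_1:=1+\max_Xu$. For $m\gg0$ and every $f$ with $\ell(f)<\infty$,
$$\Big|\int_X\langle\db f,\alpha_j\rangle\,\rho_Q\,dV\Big|\leqslant\ell(f)\Big(\kappa+\sqrt{u_1\kappa r}+O(m^{-1/2}r)\Big)\,.$$
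\end{lemma}

\begin{proof}
We view $f$ as a multiplication operator on $\mc H$. The function $t\mapsto\tr(Q_tf)$ is $\Lambda$-periodic and of class $W^{1,2}$. So its derivative with respect to $\bar t_j$ has average zero. By \eqref{derivatives}, this says that
$$\Tr(Q\beta_j^*f)=\Tr(\phi_j^*f)\,.$$
Since $\|df\|_\infty=O(\ell(f))$, Lemma \ref{toeplitz}(2) gives
$$m\Tr(Q\beta_j^*f)=-\int_X\langle\db f,\alpha_j\rangle\,\rho_Q\,dV+\ell(f)\,O(m^{-1/2}r)\,.$$

On the other hand, $\phi_j=Q\phi_jP$ and $QfP=[Q,f]P$. Therefore
$$|\Tr(\phi_j^*f)|\leqslant\|\phi_j\|_2\,\|[Q,f]\|_2\,.$$
The function $t\mapsto Q_t(x,y)$ has type $a(y)-a(x)$. By \eqref{parseval},
$$\|[Q,f]\|_2^2=\iint_{X\times X}|f(x)-f(y)|^2\av|Q_t(x,y)|^2\leqslant\ell(f)^2\sum_k\|\partial_kQ\|_2^2\,.$$
By \eqref{energy Q}, the last sum is at most $(\kappa+u_1r)/m$ for $m\gg0$. Hence
$$m\,|\Tr(\phi_j^*f)|\leqslant\ell(f)\sqrt{\kappa(\kappa+u_1r)}\,,$$
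and the lemma follows.
\end{proof}

By a coordinate ball we mean a ball in a holomorphic chart which is defined near the closure of the ball.

\begin{proposition}\label{gap}
Let $0<\sigma<1$. Let $\Omega$ be a connected finite union of open coordinate balls, with $\overline\Omega\subset U$ and
$$\vol_\omega(X\setminus\Omega)\leqslant\frac\sigma2\vol_\omega(X)\,.$$
There is a constant $C$ such that, for $m\gg0$, every torsion free quotient $\mc Q$ of $E_m$ of rank $0<r\leqslant(1-\sigma)N$ satisfies
$$\int_\Omega\rho_Q\,dV\leqslant C\big(\kappa+\sqrt{\kappa r}\big)+O(m^{-1/2}r)\,.$$
The constant $C$ depends on $\omega$ only through upper bounds for $\max_Xu$ and for the $C^1$ norms of $\omega$ and $\omega^{-1}$ on $\overline\Omega$.
\end{proposition}

\begin{proof}
In this proof $C$ denotes varying constants with the stated dependence. Put
$$\rho:=(2\pi/m)^n\rho_Q\,,\qquad\tau:=(2\pi/m)^n\big(\kappa+\sqrt{\kappa r}+C_\omega m^{-1/2}r\big)\,,$$
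where $C_\omega>0$ is the implicit constant of Lemma \ref{nearly constant}. By \eqref{tian} we have $0\leqslant\rho\leqslant2$ for $m\gg0$. We must show that $\int_\Omega\rho\,dV\leqslant C\tau$.

We first show that $\rho$ is close to a constant on $\Omega$. Define vector fields $\xi_j$ of type $(0,1)$ by $\xi_j(f):=\langle\db f,\alpha_j\rangle$. They span $T^{0,1}X$ over $U$. The forms $\alpha_j$ are harmonic, so $\db^*\alpha_j=0$. This means that the $\xi_j$ have divergence zero with respect to $dV$.

Let $\mb B$ be one of the balls making up $\Omega$, with coordinates $w$, and write $dV=J\,d{\rm Leb}$. Fix $i$. On $\overline{\mb B}$ we can write
$$J^{-1}\frac{\partial}{\partial\bar w_i}=\sum_jy_j\,\xi_j\,,\qquad\|y_j\|_{C^1}\leqslant C\,.$$
Let $f$ be a real Lipschitz function which vanishes outside $\mb B$. Multiplying the last identity by $f$ and taking divergences, we get
$$\frac{\partial f}{\partial\bar w_i}\,d{\rm Leb}=\sum_j\xi_j(fy_j)\,dV\,.$$
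By \eqref{distance} we have $\ell(fy_j)\leqslant C\Lip(f)$. Apply Lemma \ref{nearly constant} to the functions $fy_j$, and take real and imaginary parts. This gives
$$\Big|\int_{\mb B}\rho\,\nabla f\,d{\rm Leb}\Big|\leqslant C\tau\Lip(f)\,.$$
By Lemma \ref{real lemma}, $\rho$ is within $C\sqrt\tau$ of a constant in $L^2(\mb B)$. The constants belonging to two overlapping balls differ by at most $C\sqrt\tau$. Since $\Omega$ is connected, we conclude that
\begin{equation}\label{variance}
\int_\Omega|\rho-\bar\rho|^2dV\leqslant C\tau\,,
\end{equation}
where $\bar\rho$ is the mean of $\rho$ on $\Omega$.

We have $(2\pi/m)^nN\to\vol_\omega(X)$. So for $m\gg0$,
$$\bar\rho\leqslant\frac{1-\sigma}{1-\sigma/2}\,(1+o(1))\leqslant1-\frac\sigma2\,.$$
By \eqref{variance}, the part of $\Omega$ where $\rho>1-\sigma/4$ has volume at most $C\tau$. Hence the integral of $\rho$ over this part is at most $C\tau$. On the rest of $\Omega$, \eqref{tian} gives $\rho_P/\rho_\Pi\geqslant\sigma/8$ for $m\gg0$. So the integral of $\rho$ over the rest is at most $C\tau$ by Lemma \ref{zero one}.
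\end{proof}

\section{Stability of $E_m$}

Proposition \ref{gap} says nothing about the density near $X\setminus U$. We therefore use metrics for which $\tr_\omega\chi$ is slightly smaller than $c$ there.

\begin{definition}\label{good family}
A family of K\"ahler forms $\omega_\epsilon\in2\pi c_1(L)$, defined for small $\epsilon>0$, is \emph{good} if there are a compact set $K\subset U$ and a constant $C_1\geqslant1$ such that the following hold.
\begin{enumerate}
\item $\omega_\epsilon\leqslant C_1\omega_0$ on $X$.
\item On each compact subset of $U$, the $C^1$ norms of $\omega_\epsilon$ and $\omega_\epsilon^{-1}$ are bounded independently of $\epsilon$.
\item $\tr_{\omega_\epsilon}\chi\leqslant c+C_1\epsilon$ on $K$, and $\tr_{\omega_\epsilon}\chi\leqslant c-\epsilon/C_1$ on $X\setminus K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{good family exists}
Assume that $c(Z)<c$ whenever $0<\dim Z<n$. If $a$ is unramified or $n\leqslant2$, then a good family exists.
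\end{lemma}

\begin{proof}
Let $K\subset U$ be a closed coordinate ball.

First let $a$ be unramified. Then $\chi$ is K\"ahler, and Theorem \ref{J equation} gives $\omega$ with $\tr_\omega\chi=c$. For a smooth real function $\varphi$ and $\omega_\epsilon:=\omega+\epsilon\,i\partial\db\varphi$ we have
$$\tr_{\omega_\epsilon}\chi=c-\epsilon\,\mc L\varphi+O(\epsilon^2)\,,\qquad\mc L\varphi:=\langle i\partial\db\varphi,\chi\rangle_\omega\,.$$
Take a Morse function $f$ on $X$. After composing it with a diffeomorphism, all its critical points lie in the interior of $K$. We have
$$\mc L(e^{Tf})=Te^{Tf}\big(\mc Lf+T\langle i\partial f\wedge\db f,\chi\rangle_\omega\big)\,.$$
For large $T$ this is positive on the closure of $X\setminus K$. So $\varphi:=e^{Tf}$ gives a good family.

For the other cases choose a smooth real $(n,n)$-form $G$ with $\int_XG=0$ and $G=\omega_0^n$ outside $K$. Then $\chi^n+\epsilon G$ is a volume form for small $\epsilon>0$.

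If $n=1$, take $\omega_\epsilon:=(\chi+\epsilon G)/c$. Then $\tr_{\omega_\epsilon}\chi=c-\epsilon G/\omega_\epsilon$, and the family is good.

Let $n=2$. We use the standard reduction of the $J$-equation on a surface to a Monge--Amp\`ere equation. Since $c=2D\cdot L/L^2$, we have
\begin{equation}\label{surface class}
(cL-D)^2=D^2>0\,,\qquad(cL-D)\cdot Z=(c-c(Z))\,L\cdot Z
\end{equation}
for every curve $Z$. So $cL-D$ is ample by the Nakai--Moishezon criterion. By Yau's theorem \cite{Ya} there is a K\"ahler form $\eta_\epsilon$ in the class $2\pi(cL-D)$ with
$$\eta_\epsilon^2=\chi^2+\epsilon G\,.$$
Put $\omega_\epsilon:=(\eta_\epsilon+\chi)/c$. Expanding $(c\,\omega_\epsilon-\chi)^2$ gives
\begin{equation}\label{surface trace}
\tr_{\omega_\epsilon}\chi=c-\frac{\epsilon G}{c\,\omega_\epsilon^2}\,.
\end{equation}

Let $F_\epsilon:=(\chi^2+\epsilon G)/\omega_0^2$. These functions are uniformly bounded above. Moreover, $i\partial\db\log F_\epsilon\geqslant-C\omega_0$ with $C$ independent of $\epsilon$. Near $K$ this is clear. Outside $K$ it holds because $F_\epsilon-\epsilon$ is a sum of squared norms of holomorphic sections of the canonical bundle. Yau's estimates for the potential and its Laplacian depend on $F_\epsilon$ only through these two bounds. Hence $\eta_\epsilon\leqslant C\omega_0$ uniformly.

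On compact subsets of $U$, the $F_\epsilon$ are bounded away from zero and have bounded derivatives of all orders. So the $\eta_\epsilon$ are uniformly positive there, and the interior estimates for the Monge--Amp\`ere equation bound all their derivatives, as in the treatment of degenerate right hand sides in \cite{Ya}. This proves conditions (1) and (2). Condition (3) now follows from \eqref{surface trace}.
\end{proof}

\begin{theorem}\label{main}
Assume that $a$ is birational onto its image. If $n\geqslant3$, assume also that $a$ is unramified. The following are equivalent.
\begin{enumerate}
\item $c(Z)<c$ for every irreducible subvariety $Z$ with $0<\dim Z<n$.
\item There is $\delta>0$ such that, for $m\gg0$, every subsheaf $\mc S\subset E_m$ of rank $0<s<N$ satisfies
$$\deg\mc S\leqslant s\,\mu(E_m)-\frac\delta m\min\{s,N-s\}\,.$$
\end{enumerate}
If $a$ is unramified, these hold if and only if there is a K\"ahler form $\omega\in2\pi c_1(L)$ with $\tr_\omega\chi=c$.
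\end{theorem}

\begin{proof}
The last assertion is Theorem \ref{J equation}. Assume (2), and apply it to the kernel of $E_m\longrightarrow E_m(Z)$. The rank of $E_m(Z)$ is $o(N)$, so we get $\mu(E_m(Z))\geqslant\mu(E_m)+\delta/m$ for $m\gg0$. By Lemma \ref{RR} this gives $c(Z)\leqslant c-\delta$.

Now assume (1). It is enough to consider saturated $\mc S$. Put
$$\Delta:=m\big(s\,\mu(E_m)-\deg\mc S\big)=m\big(\deg\mc Q-r\,\mu(E_m)\big)\,,$$
and recall that $m\,\mu(E_m)=-c+O(m^{-1})$. Since $N=O(m^n)$, we can fix $0<\sigma<1$ such that $c_0m(\sigma N)^{-1/n}\geqslant c+2$ for $m\gg0$. If $s\leqslant\sigma N$, then Proposition \ref{small rank} gives $\Delta\geqslant s$ for $m\gg0$.

Suppose that $s>\sigma N$. Take a good family $\omega_\epsilon$, with $K$ and $C_1$ as in Definition \ref{good family}. The set $U$ is connected and its complement has measure zero. So, by condition (1) of that definition, there is a single set $\Omega\supset K$ which satisfies the hypotheses of Proposition \ref{gap} for all the $\omega_\epsilon$. By conditions (2) and (3), the constant $C$ of that proposition is independent of $\epsilon$. Bounding $\sqrt{\kappa r}$ by the inequality of arithmetic and geometric means, we find $C_2$, independent of $\epsilon$, such that for $\omega=\omega_\epsilon$,
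\begin{equation}\label{gap epsilon}
\int_\Omega\rho_Q\,dV\leqslant\frac r{4C_1^2}+C_2\kappa+O(m^{-1/2}r)\,.
\end{equation}

Now fix $\epsilon$ with $2C_1C_2\epsilon\leqslant1$, and work with $\omega=\omega_\epsilon$. By condition (3) and \eqref{gap epsilon},
\begin{align*}
\int_X(u-c)\rho_Q\,dV&\leqslant-\frac{\epsilon r}{C_1}+2C_1\epsilon\int_\Omega\rho_Q\,dV\\
&\leqslant-\frac{\epsilon r}{2C_1}+\kappa+O(m^{-1/2}r)\,.
\end{align*}
Combining this with \eqref{deg Q}, we obtain
$$\Delta=\kappa-\int_X(u-c)\rho_Q\,dV+O(m^{-1/2}r)\geqslant\frac{\epsilon r}{2C_1}+O(m^{-1/2}r)\,.$$
Hence (2) holds with $\delta:=\min\{1,\epsilon/(4C_1)\}$.
\end{proof}

\begin{corollary}\label{proportional}
Let $a$ be as in Theorem \ref{main}, and assume that $L$ is numerically proportional to $D$. Then $E_m$ is stable for $m\gg0$. In particular, this holds for every $L$ and every $\Theta$ if $X$ has Picard number one.
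\end{corollary}

\begin{proof}
In this case $c(Z)=c\dim Z/n$.
\end{proof}

\begin{remark}
The birationality of $a$ cannot be omitted. Suppose that $a$ is finite and surjective of degree at least $2$, that $B$ is trivial, and that $L$ is the pullback of a line bundle with class a multiple of $\Theta^\vee$. Then condition (1) holds. However, $\mc O_A$ is a proper direct summand of $a_*\mc O_X$, and so $E_m$ is decomposable.
\end{remark}

\section{Picard bundles of surfaces}

In this section $n=2$. Here the case of equality can also be detected by ordinary stability.

\begin{theorem}\label{surfaces}
Let $X$ be a surface and let $a$ be birational onto its image. The following are equivalent.
\begin{enumerate}
\item $c(Z)<c$ for every irreducible curve $Z$ with $Z^2<0$.
\item For every $B$, the bundle $E_m$ is stable for $m\gg0$.
\item For every $B$, the bundle $E_m$ is semistable for infinitely many $m$.
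\end{enumerate}
\end{theorem}

\begin{proof}
Put $M:=cL-D$. By \eqref{surface class} we have $M^2>0$, and $M\cdot L=D\cdot L>0$. By the Hodge index theorem, $M\cdot Z>0$ for every curve with $Z^2\geqslant0$. So (1) implies that $c(Z)<c$ for all curves, and (2) follows from Theorem \ref{main}. Clearly (2) implies (3).

Assume (3). By Lemma \ref{RR} we have $c(Z)\leqslant c$ for every curve $Z$. Suppose that $Z^2<0$ and $c(Z)=c$, so that $M\cdot Z=0$. From \eqref{degree RR} and Riemann--Roch we get
\begin{align*}
\mu(E_m)&=-\frac cm+\frac{M\cdot(2B-K_X)}{m^2L^2}+O(m^{-3})\,,\\
\mu(E_m(Z))&=-\frac cm+\frac{c\,(B\cdot Z+1-p_a(Z))}{m^2\,L\cdot Z}+O(m^{-3})\,.
\end{align*}
Take $B=\mc O_X(jZ)$. The coefficient of $m^{-2}$ in the first line does not depend on $j$, while in the second line it tends to $-\infty$ as $j\to\infty$. Thus, for a large fixed $j$, the quotient $E_m(Z)$ destabilizes $E_m$ for all $m\gg0$. This contradicts (3).
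\end{proof}

\begin{theorem}\label{example}
Let $A$ be an abelian threefold. There are a smooth ample surface $X\subset A$, with Albanese variety $A$, and an ample line bundle $L$ on $X$ such that, for $m\gg0$, the Picard bundle of $L^m$ is not semistable for any polarization.
\end{theorem}

\begin{proof}
Let $H$ be very ample on $A$ and put $h:=H^3$. Let $Z$ be the smooth connected curve cut out by two general sections $f_1,f_2$ of $H$. Let $X\in|3H|$ be defined by $f_1g_1+f_2g_2=0$, where $g_1,g_2$ are general sections of $2H$. By Bertini's theorem $X$ is smooth away from $Z$. It is smooth along $Z$ because $g_1$ and $g_2$ have no common zero on $Z$. By the Lefschetz theorem, the inclusion $X\subset A$ is the Albanese map.

On $X$ we have $K_X=3H$, $H^2=3h$ and $H\cdot Z=h$. Since $K_Z=2H|_Z$, adjunction gives $Z^2=-h$. So $H+Z$ is nef, and
$$L:=2H+Z$$
is ample, with $L^2=15h$ and $L\cdot Z=h$.

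Let $\Theta$ be any polarization and put $b:=\Theta^\vee\cdot H^2>0$, computed on $A$. On $X$ we have $D\cdot Z=b$, $D\cdot H=3b$ and $D\cdot L=7b$. With $B$ trivial, \eqref{degree RR} gives
$$\mu(E_m)=-b\,\frac{7m-9/2}{15hm^2/2+O(m)}\,,\qquad\mu(E_m(Z))=-\frac b{hm+O(1)}\,.$$
The denominators are the ranks, so they do not depend on $\Theta$. The two slopes are asymptotic to $-\frac{14}{15}\cdot\frac b{hm}$ and $-\frac b{hm}$. Hence $\mu(E_m(Z))<\mu(E_m)$ for all $m$ beyond a bound which is independent of $\Theta$.
\end{proof}

On the same surface, Corollary \ref{proportional} shows that the Picard bundle of $H^m$ is stable for $m\gg0$ when $\Theta^\vee$ is proportional to $H$.

\begin{thebibliography}{MM}

\bibitem[AF]{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem[Ba]{Ba} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998), 335--361.

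\bibitem[BS]{BS} C. A. Berger and B. I. Shaw, \emph{Selfcommutators of multicyclic hyponormal operators are always trace class}, Bull. Amer. Math. Soc. 79 (1973), 1193--1199.

\bibitem[Be]{Be} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009), 531--560.

\bibitem[Ch]{Ch} G. Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. 225 (2021), 529--602.

\bibitem[DP]{DP} V. Datar and V. P. Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. 31 (2021), 767--814.

\bibitem[DK]{DK} R. Dervan and J. Keller, \emph{A finite dimensional approach to Donaldson's J-flow}, Comm. Anal. Geom. 27 (2019).

\bibitem[Do]{Do} S. K. Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. 3 (1999), 1--15.

\bibitem[DS]{DS} R. Du and H. M. Sun, \emph{Asymptotic stability of higher-order kernel bundles on curves}, arXiv:2612.24167.

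\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, Cambridge Univ. Press, 1992, 149--156.

\bibitem[Fi]{Fi} S. Finski, \emph{Lower bounds on fibered Yang--Mills functionals: generic nefness and semistability of direct images}, preprint, 2024.

\bibitem[HP]{HP} G. Hein and D. Ploog, \emph{Stability of Picard sheaves for vector bundles on curves}, J. Geom. Phys. 122 (2017).

\bibitem[Ke]{Ke} G. Kempf, \emph{Rank $g$ Picard bundles are stable}, Amer. J. Math. 112 (1990), 397--401.

\bibitem[LS]{LS} M. Lejmi and G. Sz\'ekelyhidi, \emph{The J-flow and stability}, Adv. Math. 274 (2015), 404--431.

\bibitem[MM]{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

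\bibitem[MV]{MV} N. Marzari and D. Vanderbilt, \emph{Maximally localized generalized Wannier functions for composite energy bands}, Phys. Rev. B 56 (1997), 12847--12865.

\bibitem[Mu]{Mu} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.

\bibitem[Ne]{Ne} J. Ne\v cas, \emph{Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercitivit\'e des formes formellement positives}, \'Equations aux d\'eriv\'ees partielles, Presses de l'Universit\'e de Montr\'eal, 1966.

\bibitem[So]{So} J. Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

\bibitem[Ti]{Ti} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990), 99--130.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

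\bibitem[Yo]{Yo} K. Yoshioka, \emph{Stability and the Fourier--Mukai transform, II}, Compos. Math. 145 (2009), 112--142.

\end{thebibliography}

\end{document}
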